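\documentclass{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\avint}{\mathop{\,\rlap{--}\!\!\int}\nolimits}

\begin{document}

\title[Blowup profiles for the shadow Gierer--Meinhardt model]{Universal and Type II blowup profiles for the shadow limit of a singular Gierer--Meinhardt system}
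\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finite time blowup for the Neumann problem
\[
\partial_tu=\Delta u-u+u^p\Big(\avint_\Omega u^r\Big)^{-\gamma}
\]
in a smooth bounded domain of $\R^N$. Duong, Kavallaris and Zaag constructed a solution with a logarithmic blowup profile when $\frac r{p-1}<\frac N2$ and $\gamma r\ne p-1$. We remove the second condition. We also find the exact range in which the same profile occurs for the shadow system and for the full Gierer--Meinhardt system. In a ball, for $\frac r{p-1}<\frac N2$ and Sobolev subcritical $p$, we prove that every nonconstant, radially nonincreasing blowup solution has this profile if $\gamma r\le p-1$, and that every such Type I solution has it if $\gamma r>p-1$. Finally, a flat profile given by a positive form of even degree $m\ge4$ occurs if and only if $\gamma(\frac r{p-1}-\frac Nm)<1-\frac2m$. This yields explicit, quantized Type II blowup rates.
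\end{abstract}

\maketitle

\section{Introduction}

Following Turing's theory of morphogenesis \cite{Tur}, Gierer and Meinhardt \cite{GM} described pattern formation through the competition of an activator $u$ and an inhibitor $h$. In a smooth bounded domain $\Omega\subset\R^N$, the activator solves
\begin{equation}\label{eq}
\partial_tu=\Delta u-u+\theta u^p\ \text{ in }\Omega\times(0,T),\qquad \partial_\nu u=0\ \text{ on }\partial\Omega\times(0,T),
\end{equation}
with $\theta=h^{-q}$, and the inhibitor solves
\begin{equation}\tag{GM}
\zeta\partial_th=D\Delta h-h+h^{-s}u^r,\qquad \partial_\nu h=0 .
\end{equation}
Here $p>1$, $s>-1$ and $q,r,D,\zeta>0$. The limit $D\to\infty$ gives the shadow system, in which $h=h(t)$ and
\begin{equation}\tag{S}
\zeta h'=-h+h^{-s}\avint_\Omega u^r,\qquad \avint_\Omega=\frac1{|\Omega|}\int_\Omega .
\end{equation}
Setting $\zeta=0$ reduces the shadow system to the single nonlocal equation \eqref{eq} with
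\begin{equation}\tag{NL}
\theta(t)=\Big(\avint_\Omega u^r\Big)^{-\gamma},\qquad\gamma=\frac q{s+1}.
\end{equation}
We use these labels for the three models. Our main subject is (NL). If $\gamma r\ge p-1$, its spatially constant solutions are global, so any blowup is induced by diffusion. Blowup is of Type I if $(T-t)^{\frac1{p-1}}\|u(t)\|_\infty$ stays bounded, and of Type II otherwise.

Blowup solutions of (GM) are found in \cite{LPS}, and of (S) in \cite{LN,LY}. For (NL), Kavallaris and Suzuki \cite{KS} obtained diffusion-induced blowup for a family of spiky radial data, and studied the rate and shape of those solutions. Duong, Kavallaris and Zaag \cite[Theorem 2.1]{DKZ} assumed
\begin{equation}\label{dkz}
\frac r{p-1}<\frac N2,\qquad\gamma r\ne p-1,
\end{equation}
and constructed a solution that blows up at one prescribed point, with $\theta(t)\to\theta^*>0$. Its profile is the logarithmic one known for $\partial_tu=\Delta u+u^p$ \cite{HV,BK,MZ97}. They left the case $\gamma r=p-1$ open. With Ghoul \cite{DGKZ}, they later treated $\frac r{p-1}=\frac N2$ for $p\ge3$ and small $\gamma$. There $\theta$ decays like a power of $|\ln(T-t)|$.

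These results describe particular solutions. We determine when the logarithmic profile exists, give a class of data in which it is the only possibility, and exhibit other profiles outside that class.

For the local equation $\partial_tu=\Delta u+u^p$ the corresponding questions are well studied. For the profile of radially decreasing solutions see \cite{Sou}, and \cite{CS} for more general nonlinearities. Flat profiles are constructed in \cite{BK,DNZ}, and in higher dimensions in \cite{MZ22}. They are all of Type I. In (NL), by contrast, the flatness of the profile can change the power of the blowup rate.

\section{Main results}

Solutions are positive and classical. We say that $u$ blows up only at $x_0$ if it blows up at a finite time $T$ and stays bounded outside every neighborhood of $x_0$. We write
\[
\alpha=\frac1{p-1},\qquad k=\frac p{p-1},\qquad\sigma=\frac r{p-1}.
\]

\begin{definition}
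A solution has the \emph{logarithmic profile} at $x_0\in\Omega$ if it blows up only at $x_0$ and, as $(x,t)\to(x_0,T)$, we have $\theta\to\theta^*\in(0,\infty)$ and
\begin{equation}\label{log}
u(x,t)^{1-p}=\theta^*\Big[(p-1)(T-t)+\frac{(p-1)^2}{4p}\frac{|x-x_0|^2}{\Lambda}\Big]\big(1+O(\Lambda^{-\beta})\big)
\end{equation}
for every $\beta<1$, where $\Lambda=|\ln(T-t+|x-x_0|^2)|$.
\end{definition}

\begin{theorem}[Exact range of existence]\label{T1}
Let $x_0\in\Omega$. A solution with the logarithmic profile at $x_0$ exists if and only if
\[
\sigma<\frac N2\ \text{ for {\rm(NL)}},\qquad \sigma<\frac{N+2}2\ \text{ for {\rm(S)}},\qquad\sigma<1\ \text{ for {\rm(GM)}}.
\]
If $\Omega$ is a ball centered at $x_0$, then $u(\cdot,0)$ can be taken radial and nonincreasing.
\end{theorem}

Formula \eqref{log} contains both profiles of \cite{DKZ}, where the error exponent is $\beta=\frac12$.

\begin{corollary}\label{C1}
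Let $u$ have the logarithmic profile at $x_0$, and set $\varphi_0(y)=(p-1+\frac{(p-1)^2}{4p}|y|^2)^{-\alpha}$. For every $\beta<1$, as $t\to T$,
\[
\Big\|(T-t)^\alpha u(t)-(\theta^*)^{-\alpha}\varphi_0\Big(\frac{\cdot-x_0}{\sqrt{(T-t)|\ln(T-t)|}}\Big)\Big\|_{L^\infty(\Omega)}=O\big(|\ln(T-t)|^{-\beta}\big).
\]
Moreover $u(x,T)\sim\big[\theta^*\frac{(p-1)^2}{8p}\frac{|x-x_0|^2}{|\ln|x-x_0||}\big]^{-\alpha}$ as $x\to x_0$.
\end{corollary}

The next result applies to all data with a single radial bump.

\begin{theorem}[Universality]\label{T2}
Let $\Omega=B_R$ and $\sigma<\frac N2$. Let $u$ solve {\rm(NL)} with continuous, nonconstant, radially nonincreasing data $u_0\ge0$, and suppose that $u$ blows up at $T<\infty$. Exactly one of the following holds.
\begin{itemize}
\item[$(a)$] $\theta(t)\to\theta^*>0$, the solution blows up only at $0$, and $u\le C(|x|^2/|\ln|x||)^{-\alpha}$ near $0$. If $(N-2)p<N+2$, then $u$ has the logarithmic profile.
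\item[$(b)$] $\gamma r>p-1$, $\liminf_{t\to T}\theta(t)=0$, and
\[
\limsup_{t\to T}\frac{\ln\|u(t)\|_\infty}{|\ln(T-t)|}\ge\frac{\gamma N/2-1}{\gamma r-p+1}>\frac1{p-1}.
\]
\end{itemize}
In particular, $(a)$ holds whenever $\gamma r\le p-1$ or the blowup is of Type I.
\end{theorem}

Without monotonicity the conclusion fails, even for radial solutions under \eqref{dkz}.

\begin{theorem}[Flat profiles]\label{T3}
Let $x_0\in\Omega$, and let $P$ be a homogeneous polynomial of even degree $m\ge4$, positive on $\R^N\setminus\{0\}$. Problem {\rm(NL)} has a solution that blows up only at $x_0$ and satisfies
\begin{equation}\label{flat}
u(x,t)^{1-p}\sim u(x_0,t)^{1-p}+P(x-x_0)\quad\text{as }(x,t)\to(x_0,T)
\end{equation}
if and only if
\begin{equation}\label{kappa}
\kappa:=\gamma\Big(\frac r{p-1}-\frac Nm\Big)<1-\frac2m .
\end{equation}
In that case the solution can be chosen so that, with $\tau=T-t$,
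\begin{equation}\label{rates}
\|u(t)\|_\infty^{1-p}\sim\begin{cases}
(p-1)\theta^*\tau\quad\text{for some }\theta^*>0,&\kappa<0,\\
(p-1)(|\Omega|/J_0)^\gamma\,\tau|\ln\tau|^{-\gamma},&\kappa=0,\\
\big[(p-1)(1-\kappa)(|\Omega|/J_1)^\gamma\,\tau\big]^{\frac1{1-\kappa}},&\kappa>0,
\end{cases}
\end{equation}
where $J_0=\frac1m\int_{S^{N-1}}P^{-\sigma}$ and $J_1=\int_{\R^N}(1+P)^{-\sigma}$. It can be chosen radial if $P$ is radial and $\Omega$ is a ball centered at $x_0$.
\end{theorem}

Condition \eqref{kappa} reads $m(1-\gamma\sigma)>2-\gamma N$. Taking $m$ large gives the following.

\begin{corollary}
Suppose that $\gamma r<p-1$, with no condition on $N$, or that $\gamma r=p-1$ and $\sigma<\frac N2$. Then {\rm(NL)} has single-point Type II blowup with each of the rates
\[
\|u(t)\|_\infty\sim C\,(T-t)^{-\frac1{p-1-\gamma r+\gamma N(p-1)/m}},\qquad m\text{ even and large}.
\]
When $\gamma r=p-1$, these powers are unbounded.
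\end{corollary}

\begin{remark}
The condition $\sigma<\frac N2$ is the case $m=2$ of \eqref{kappa}. Theorem \ref{T3} also gives Type II blowup in the Turing regime $\gamma r>p-1$. For instance, $N=3$, $p=2$, $r=1$, $\gamma=\frac32$ and $m=4$ give the rate $(T-t)^{-8/5}$.
\end{remark}

\begin{remark}[What is not proved]
We do not decide whether alternative $(b)$ occurs. Its exponent is the one dictated by the scaling of $\partial_tu=\Delta u+u^p(\int u^r)^{-\gamma}$. We do not claim that \eqref{rates} lists all possible rates, and we do not study stability under nonradial perturbations.
\end{remark}

\section{Formal approach}

From now on $x_0=0$ and $\tau=T-t$. Functions are written in the variables $X=(x,\tau)$ unless $t$ is displayed. We set $\cH=\partial_t-\Delta=-\partial_\tau-\Delta$.

We begin with an exact change of unknown. Let
\[
U=e^{-\tau}u,\qquad v=U^{1-p},\qquad\vt=(p-1)e^{(p-1)\tau}\theta .
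\]
Then \eqref{eq} is equivalent to either of the equations
\begin{equation}\label{v}
\cH U=\alpha\vt U^p,\qquad \cH v=-k\frac{|\nabla v|^2}v-\vt,
\end{equation}
with Neumann conditions. Put $\Theta(\tau)=\int_0^\tau\vt(0,\tau')\,d\tau'$ and $z=v-\Theta$. Then
\begin{equation}\label{z}
\cH z=-k\frac{|\nabla z|^2}{\Theta+z}+\vt(0,\tau)-\vt(x,\tau).
\end{equation}
For (NL) and (S) the last two terms cancel. The inhibitor then enters only through $\Theta$. We never need to differentiate $\theta$, or to recover it from $\theta^\alpha u$, which is the step that excludes $\gamma r=p-1$ in \cite{DKZ}.

The rest of this section is heuristic. We expect $z$ to be close to a caloric polynomial. In degree two these are
\[
Q_A(X)=x\cdot Ax-2\tau\operatorname{tr}A,\qquad A\text{ symmetric}.
\]
The gradient term makes $A$ drift according to $dA/d|\ln\tau|\approx-\frac{4k\tau}\Theta A^2$, which leads to \eqref{log}. In degree $m\ge4$ we expect $v\approx\Theta+P$. If $\kappa>0$, then (NL) gives $\Theta'\approx c\,\Theta^\kappa$, so $\Theta\approx c\,\tau^{1/(1-\kappa)}$. The gradient term is negligible if the width $\Theta^{1/m}$ of the profile is much larger than $\sqrt\tau$. This is \eqref{kappa}.

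\section{Formulation of the full problem}

We write $f\asymp g$ if $cg\le f\le Cg$, and set
\[
d=(|x|^2+\tau)^{1/2},\qquad y=x/\sqrt\tau,\qquad\omega=d^2/\tau=1+|y|^2 .
\]
Thus $\Lambda=|\ln d^2|$. Primed letters refer to a second point $X'$. We use without comment the standard parabolic regularity theory \cite{LSU}, the two-sided Gaussian bounds for the Neumann heat kernel, and the Gaussian upper bound for its gradient.

\subsection{Heat potentials}
Let $T\le1\le\ell_0$. For $0<\tau\le T$ define
\[
\ell=\ell(\tau)=\ell_0+\ln(T/\tau),\qquad L=L(X)=\ell_0+\ln^+(T/d^2).
\]
For $0\le\beta\le1$ we have
\begin{equation}\label{elem}
L\le\ell\le L+\ln\omega\le L\omega,\qquad \frac{(d/L)^2}{\tau+d^2/L}\le L^{-1-\beta}\omega^\beta .
\end{equation}
The last inequality follows from $\tau+d^2/L\ge\tau^\beta(d^2/L)^{1-\beta}$.

Let $G(x,\tau)=(4\pi\tau)^{-N/2}e^{-|x|^2/4\tau}$ for $\tau>0$, and $G=0$ for $\tau\le0$. For $f$ vanishing outside $\Omega\times(0,T]$, put $\cG f(X)=\int G(X'-X)f(X')\,dX'$. Then $\cH\cG f=f$, and $\cG f=0$ at $\tau=T$. Let $G_j(X',X)$ be the part of parabolic degree $j$ in the Taylor expansion of $X\mapsto G(X'-X)$ at $X=0$, where $\tau$ has degree two. Each $G_j$ is a caloric polynomial in $X$, and $G_2=Q_{D^2G(X')/2}$.

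The next lemma subtracts these polynomials from the kernel, a classical device in pointwise Schauder theory (see \cite{Han}). It is proved in the Appendix.

\begin{lemma}\label{pot}
The following hold with constants independent of $T$ and $\ell_0$.
\begin{itemize}
\item[$(i)$] Let $m\ge2$ be an integer, $m<\lambda<m+1$ and $|f|\le d^{\lambda-2}\omega^{1/4}$. Put $\Pi f=\sum_{j\le m}\int G_jf\,dX'$ and $w=\cG f-\Pi f$. Then $|w|+d|\nabla w|\le Cd^\lambda$.
\item[$(ii)$] Let $\beta\in(0,1)\setminus\{\frac12\}$ and $|f|\le L^{-1-\beta}\omega^\beta$. Put
\[
\Pi f=\int(G_0+G_1)f\,dX',\qquad B(\ell)=\frac12\int_{\{\ell(\tau')<\ell\}}D^2G(X')f(X')\,dX',
\]
and $w=\cG f-\Pi f$. The coefficients of $\Pi f$ are $O(\ell_0^{-1-\beta})$, and
\begin{gather}
|w-Q_{B(L)}|\le Cd^2L^{-1-\beta},\qquad|\nabla w-2B(L)x|\le CdL^{-1-\beta}\omega^{(\beta-\frac12)_+},\label{w}\\
B'(\ell)=\frac12\int D^2G(y,1)f(\sqrt\tau y,\tau)\,dy=O(\ell^{-1-\beta})\quad\text{a.e.}\label{B}
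\end{gather}
\end{itemize}
\end{lemma}

\subsection{The boundary condition and the fixed point scheme}\label{scheme}
Fix a radial nonincreasing $\chi\in C_c^\infty(\Omega)$ equal to $1$ on a ball $B_{\rho_*}$, and let $T\le\rho_*^2$. Let $\cN f$ solve $\cH\cN f=f$ in $\Omega$, with Neumann conditions and zero data at $\tau=T$. In case $(i)$, or in case $(ii)$ with $\beta=\frac14$, define
\[
Sf=\chi w+(1-\chi)\cN f,\qquad\cE f=-(2\nabla\chi\cdot\nabla+\Delta\chi)(w-\cN f).
\]
Then
\begin{equation}\label{S}
\cH Sf=f+\cE f,\qquad\partial_\nu Sf=0 .
\end{equation}
We have $|\cN f|+|\nabla\cN f|\le C\sup\tau^{1/4}|f|$. On $\Omega\setminus B_{\rho_*}$ we have $d\asymp1$, $L=\ell_0$ and $B(L)=0$. Hence \emph{$Sf$ satisfies the same estimates as $w$}. Moreover $|\cE f|\le C$, and $\cE f=0$ on $B_{\rho_*}$.

Let $\bar f$ be a constant multiple of one of the two weights just used, and let $\eta_-\le\eta_+$ be bounded positive functions of $\tau$. Set
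\[
\cK=\{(f,\eta):\ |f|\le\bar f\text{ on }\Omega\times(0,T),\ \ \eta_-\le\eta\le\eta_+\text{ on }(0,T)\}.
\]
This set is convex, and it is compact and metrizable for the weak topology of $L^2\times L^2$. At a fixed point $X$, the quantities $Sf$, $\nabla Sf$ and $\cE f$ are integrals of $f$ against kernels whose product with $\bar f$ is integrable. So weak convergence in $\cK$ implies pointwise convergence of these quantities, and of $\int_0^\tau\eta$. Suppose a map $\cK\to\cK$ turns such pointwise convergence into a.e.\ convergence. By dominated convergence it is weakly continuous, so it has a fixed point by the Schauder--Tychonoff theorem.

For a positive function $v$, we denote by $\vt[v]$ the coefficient $(p-1)e^{(p-1)\tau}\theta$ that the model associates with $u=e^\tau v^{-\alpha}$. For (S) and (GM) we take $h=1$ at $t=0$.

\subsection{Dynamics of $\theta$}
\begin{lemma}\label{hold}
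Let $u$ solve {\rm(NL)} on $[0,T)$, with $c\le u\le C|x|^{-K}$ and $Kr<N$. Then $\theta=\theta^*+O(\tau^\eps)$ for some $\theta^*,\eps>0$.
\end{lemma}
\begin{proof}
We have $\theta\asymp1$, so $|\cH u|\le C|x|^{-Kp}$. Local parabolic estimates at scale $|x|$ give
\[
|u^r(x,t)-u^r(x,t')|\le C|x|^{-K'}|t-t'|^{1/2},\qquad t,t'\ge T/2,
\]
for some $K'$. Splitting $\Omega$ at $|x|=\rho$, we get
\[
\int_\Omega|u^r(t)-u^r(t')|\le C\rho^{N-Kr}+C\rho^{-K'}|t-t'|^{1/2}.
\]
Take for $\rho$ a small power of $|t-t'|$.
\end{proof}

\subsection{The quadratic mode}
\begin{lemma}\label{ric}
Let $|f|\le KL^{-1-\beta}\omega^\beta$, let $B$ be as in Lemma \ref{pot}$(ii)$, and let $A=A_0+B$ with $A_0$ constant and symmetric. Let $\delta^2\ge\ell_0T$. Suppose that, for $\tau$ in some interval, $K^{-1}\Id\le\ell A(\ell)\le K\Id$, $\Theta\ge\tau/K$, and for $|x|\le\delta$
\begin{gather*}
v=\Theta+z\ge\tau/K,\qquad|z|\le Kd^2/L,\\
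|\nabla z-2A(L)x|\le Kd\omega L^{-1-\beta},\qquad\big|f+k|\nabla z|^2/v\big|\le KL^{-3}.
\end{gather*}
Then, a.e.\ on that interval and with a constant depending only on $K,\beta,N,p$,
\begin{equation}\label{A}
\frac d{d\ell}A^{-1}=\frac{4k\tau}\Theta\,\Id+O(\ell^{-\beta}).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{elem} and \eqref{B}, $L^{-1}\le\omega/\ell$ and $|A(L)-A(\ell)|\le CL^{-1-\beta}\ln\omega$. So for $|x|\le\delta$,
\[
\frac{\nabla z}{\sqrt\tau}=2A(\ell)y+O(\omega^4\ell^{-1-\beta}),\qquad\frac\tau v=\frac\tau\Theta+O(\omega^2\ell^{-1}).
\]
Therefore
\[
f=-\frac{4k\tau}\Theta\,y\cdot A(\ell)^2y+O(\omega^8\ell^{-2-\beta}).
\]
This also holds for $|x|>\delta$, because there $\omega\ge\ell_0e^{\ell-\ell_0}\ge\ell$ and the error term dominates the other two. For any symmetric matrix $Z$ we have $\frac12\int D^2G(y,1)\,(y\cdot Zy)\,dy=Z$. Hence \eqref{B} gives $A'=-\frac{4k\tau}\Theta A^2+O(\ell^{-2-\beta})$. Multiply by $A^{-1}$ on both sides.
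\end{proof}

The next proposition shows that rough bounds determine the exact profile. It is the last step in the proofs of both Theorem \ref{T1} and Theorem \ref{T2}.

\begin{proposition}\label{rig}
Suppose that, for small $d$, the function $v$ solves \eqref{v} with $\vt=\mu+O(d^\eps)$, where $\mu,\eps>0$, and that
\begin{equation}\label{rough}
v\ge c(\tau+d^2/\Lambda),\qquad|z|\le Cd^2/\Lambda .
\end{equation}
Then \eqref{log} holds with $\theta^*=\mu/(p-1)$.
\end{proposition}
\begin{proof}
Fix $X$ with $d$ small, and rescale the cylinder $B(x,d/4)\times[\tau,\tau+d^2/16]$ to unit size. By \eqref{z} and \eqref{rough}, the rescaled function $\tilde z=\Lambda(X)d(X)^{-2}z$ satisfies $|\tilde z|\le C$ and $|\cH\tilde z|\le C(1+|\nabla\tilde z|^2)$. Such functions obey an interior gradient bound \cite[Chapter V, Theorem 3.1]{LSU}. Thus $|\nabla z|\le Cd/\Lambda$.

Fix $\beta\in(\frac12,1)$ and a small $\delta$. Starting from a later time, we may assume that these bounds hold in $B_{2\delta}\times(0,T]$, and that $\ell_0=|\ln T|$ satisfies $\delta^2\ge\ell_0T$. Then $L\asymp\Lambda$ on this set, and $L=\Lambda$ for $d^2\le T$.

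Let $f=\mathbf 1_{B_{2\delta}}\cH z$. By \eqref{elem}, $|f|\le CL^{-1-\beta}\omega^\beta$. The function $z-\cG f$ is bounded and caloric in $B_{2\delta}\times(0,T)$, so it is smooth on $\overline{B_\delta}\times[0,T/2]$. Its Taylor expansion and Lemma \ref{pot}$(ii)$ give an affine function $l(x)$ and a matrix $A=A_0+B$ such that
\[
z=l+Q_{A(L)}+O(d^2L^{-1-\beta}),\qquad\nabla z=\nabla l+2A(L)x+O(d\omega L^{-1-\beta}).
\]
The matrix $A$ is bounded by \eqref{B}, and $z=O(d^2)$, so $l=0$. Letting $\tau\to0$ for fixed $x$ in \eqref{rough} gives $c\,\Id\le\ell A(\ell)\le C\,\Id$ for large $\ell$.

Lemma \ref{ric} now applies. Since $\Theta=\mu\tau(1+O(\tau^{\eps/2}))$, integration of \eqref{A} yields $A^{-1}=\frac{4k}\mu\ell\,\Id+O(\ell^{1-\beta})$. Hence
\[
v=\mu\tau+\frac{\mu|x|^2}{4k\Lambda}+O\big(\tau\Lambda^{-1}+d^2\Lambda^{-1-\beta}\big),
\]
which is \eqref{log}.
\end{proof}

\section{Proof of Theorem \ref{T1}}

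\subsection{Necessity}
By \eqref{log}, $u^r\ge c\tau^{-\sigma}$ for $|x|^2\le\tau|\ln\tau|$ and small $\tau$. So $\int_\Omega u^r\ge c\tau^{N/2-\sigma}|\ln\tau|^{N/2}$. For (NL), this forces $\theta\to0$ if $\sigma\ge\frac N2$. For (S) we have
\begin{equation}\label{lin}
\zeta(h^{s+1})'=(s+1)\Big(-h^{s+1}+\avint_\Omega u^r\Big),
\end{equation}
so $h\to\infty$ if $\sigma\ge\frac{N+2}2$. For (GM), $h$ has a positive finite limit at the blowup point, so $h^{-s}u^r\ge c\tau^{-\sigma}$ for $|x|^2\le\tau\le\tau_1$. Duhamel's formula gives $h(0,\tau)\ge c\int_\tau^{\tau_1}(\tau')^{-\sigma}d\tau'$, which is bounded only if $\sigma<1$.

\subsection{Construction}
Assume the condition on $\sigma$ for the model at hand. Choose $0<\mu_1<\mu_2$ such that, for $\tau\le1$, we have $\mu_1\le\vt[v]\le\mu_2$ whenever
\[
2^{-\sigma}\le\avint_\Omega v^{-\sigma}\le2^{\sigma+1}\ \text{ for (NL)},\qquad\tfrac12\le h\le2\ \text{ for (S) and (GM)}.
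\]
Set
\[
a_1=\tfrac12\min\big(1,\tfrac{\mu_1}{4k}\big),\qquad a_2=2\max\big(1,\tfrac{\mu_2}{4k}\big),\qquad M=1+\frac{18ka_2^2}{\min(\mu_1,a_1)}.
\]
We take first $\ell_0$ large, then $\delta<\rho_*/2$ small, and finally $T\le\delta^2/\ell_0$ small. Let
\[
\underline v=\tfrac12(\mu_1\tau+a_1d^2/L)\ \text{ for }|x|\le2\delta,\qquad\underline v=\tfrac12\ \text{ for }|x|>2\delta .
\]

\smallskip
\emph{Step 1: the inhibitor.} We claim that every measurable $v$ with $\underline v\le v\le2$ satisfies
\begin{equation}\label{inh}
\mu_1\le\vt[v]\le\mu_2,\qquad|\vt[v](x,\tau)-\vt[v](0,\tau)|\le L^{-3}.
\end{equation}

For (NL), we have $\underline v\ge c|x|^2/(\ell_0+2|\ln|x||)$ on $B_{2\delta}$. Since $2\sigma<N$, the integral $\int_{B_{2\delta}}\underline v^{-\sigma}$ tends to $0$ with $\delta$, uniformly in $T$. This gives \eqref{inh}.

For (S), choose $\sigma'$ with $\max(\sigma,\frac N2)<\sigma'<\frac N2+1$. Then $v^{-\sigma}\le Cd^{-2\sigma'}$ and $\int_\Omega v^{-\sigma}\le C\tau^{N/2-\sigma'}$, with $C$ independent of $T$. This power of $\tau$ is integrable. By \eqref{lin}, $h$ stays in $[\frac12,2]$ for small $T$ and is H\"older continuous up to $\tau=0$.

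For (GM), we have $v^{-\sigma}\le C\tau^{-\sigma}$ with $\eps:=1-\sigma>0$. For small $T$, Duhamel's formula for $h$ is a contraction on $\{\|h-1\|_\infty\le\frac12\}$, uniformly in $v$. The spatial H\"older seminorm of $h$ satisfies
\[
[h(\cdot,\tau)]_{C^\eps}\le C\int_\tau^T(\tau'-\tau)^{-\eps/2}(\tau')^{-\sigma}d\tau'\le CT^{\eps/2}.
\]
Since $d^\eps L^3\le C(\ell_0)$, this gives \eqref{inh}. Duhamel's formula started at $\tau$ then gives $h(0,\tau)=h(0,0)+O(\tau^{\eps/2})$.

In all three cases, pointwise convergence of $v$ implies pointwise convergence of $\vt[v]$, by dominated convergence and, for (GM), the uniform contraction. For (S) and (GM) we have also shown that $\vt[v]=\mu+O(d^\eps)$ for some $\mu,\eps>0$.

\smallskip
\emph{Step 2: a truncated problem.} Let $\chi_\delta\in C_c^\infty(B_{2\delta})$ be radial, nonincreasing and equal to $1$ on $B_\delta$. Put
\[
z_0=\chi_\delta Q_{\Id/\ell_0}+1-\chi_\delta+\tfrac12(1-\chi).
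\]
We use Section \ref{scheme} with $\bar f=ML^{-5/4}\omega^{1/4}$, $\eta_-=\mu_1$ and $\eta_+=\mu_2$. For $(f,\eta)\in\cK$ let
\begin{gather*}
\Theta=\int_0^\tau\eta,\qquad z=z_0+Sf,\qquad v=\min\{2,\max(\Theta+z,\underline v)\},\\
\Phi=-\cH z_0-\cE f-k\frac{|\nabla z|^2}v+\vt[v](0,\tau)-\vt[v](x,\tau).
\end{gather*}
By Step 1, the map
\[
(f,\eta)\mapsto\big(\min\{\bar f,\max(\Phi,-\bar f)\},\ \vt[v](0,\cdot)\big)
\]
sends $\cK$ to itself and has the required continuity. We fix one of its fixed points.

\smallskip
\emph{Step 3: the truncations are inactive.} Let $A=\Id/\ell_0+B$. We claim that
\begin{equation}\label{boot}
a_1\Id<\ell A(\ell)<a_2\Id\qquad\text{for all }\ell\ge\ell_0 .
\end{equation}
This holds at $\ell_0$. Suppose it holds on $[\ell_0,\ell_1)$, and consider the times with $\ell(\tau)<\ell_1$. At these times $L<\ell_1$ as well.

By \eqref{w}, $z=Q_{A(L)}+O(d^2L^{-5/4})$ for $|x|\le\delta$. For $|x|\ge\delta$ we have $L=\ell_0$ and $z=z_0+O(d^2\ell_0^{-5/4})$. Also $Q_{\Id/\ell_0}\le z_0\le1$ on $B_{2\delta}$, and $1\le z_0\le\frac32$ outside $B_{2\delta}$. In particular, on $B_{2\delta}$,
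\[
\Theta+z\ge\mu_1\tau+\frac{a_1|x|^2-2Na_2\tau}L-Cd^2L^{-5/4}.
\]
For large $\ell_0$ and small $T$ it follows that $\underline v\le\Theta+z\le2$ on $\Omega$. So $v=\Theta+z$.

For $|x|\le\delta$ we have $\cH z_0=\cE f=0$, and $|\nabla z|\le3a_2d/L$ by \eqref{w}. Then \eqref{elem}, \eqref{inh} and the choice of $M$ give $|\Phi|\le\bar f$. For $|x|\ge\delta$ and small $T$,
\[
|\Phi|\le C(\ell_0,\delta)\le M\ell_0^{-5/4}(\delta^2/T)^{1/4}\le\bar f .
\]
So $f=\Phi$ at these times.

Lemma \ref{ric} therefore applies with $\beta=\frac14$ and with $K$ independent of $\ell_0,\delta,T$. For large $\ell_0$ it gives $\frac{3k}{\mu_2}\Id\le(A^{-1})'\le\frac{5k}{\mu_1}\Id$. Since $A^{-1}(\ell_0)=\ell_0\Id$, we obtain
\[
\min\big(1,\tfrac{3k}{\mu_2}\big)\ell_1\Id\le A^{-1}(\ell_1)\le\max\big(1,\tfrac{5k}{\mu_1}\big)\ell_1\Id .
\]
Thus \eqref{boot} holds at $\ell_1$, and by continuity it holds for all $\ell\ge\ell_0$.

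\smallskip
\emph{Step 4: conclusion.} We now have $f=\Phi$, $v=\Theta+z$ and $\Theta'=\vt[v](0,\cdot)$ for all $\tau\in(0,T)$. By \eqref{S}, $z$ solves \eqref{z} with Neumann conditions. By parabolic regularity, $u=e^\tau v^{-\alpha}$ is a classical solution of the model. It blows up only at $0$, since $v\ge\underline v$ and $v(0,\tau)\to0$.

As $L\sim\Lambda$ for $d\to0$, Step 3 gives \eqref{rough}. The expansion $\vt=\mu+O(d^\eps)$ comes from Step 1 for (S) and (GM), and from Lemma \ref{hold} for (NL). Proposition \ref{rig} yields \eqref{log}.

If $\Omega$ is a ball centered at $0$, we restrict $\cK$ to radial $f$. Then $\Pi f$ is a constant, and $|\Pi f|\le\frac12$ for large $\ell_0$. At $\tau=T$,
\[
v=\Theta(T)+\tfrac32-\chi_\delta(1-Q_{\Id/\ell_0})-\chi(\tfrac12+\Pi f),
\]
which is radially nondecreasing. This proves Theorem \ref{T1}. \qed

\begin{proof}[Proof of Corollary \ref{C1}]
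Where $|y|^2\le|\ln\tau|^p$, we have $\Lambda=|\ln\tau|+O(\ln|\ln\tau|)$, and \eqref{log} gives the estimate. Elsewhere both terms of the difference are $O(|\ln\tau|^{-1})$. For $x\ne0$ the limit $u(x,T)$ exists by parabolic regularity. Its behavior follows by letting $t\to T$ in \eqref{log}.
\end{proof}

\section{Proof of Theorem \ref{T2}}

Write $\rho=|x|$. Let $\phi$ be the first nonconstant radial Neumann eigenfunction of $-\Delta$ in $B_R$, with eigenvalue $\lambda_1$ and $\phi(0)=1$. Put $\xi=-\phi'$, so that $\xi\asymp\rho(R-\rho)$.

By the strong maximum principle and Hopf's lemma, we may restart at a positive time and assume that $U\ge c$, that $U_\rho\le0$, and that $U_\rho\le-c\xi$ at $t=0$. Then
\[
\vt\asymp I^{-\gamma}\le C,\qquad\text{where }I(t)=\int_\Omega U^r .
\]
We also have
\begin{equation}\label{low}
v(0,\tau)\le\Theta(\tau).
\end{equation}
Otherwise $v$ would stay above a solution $\Theta+c$ of \eqref{v} with $c>0$, and could not reach $0$.

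\subsection{Upper bounds}
We use the method of Friedman and McLeod \cite{FM}; see \cite{Sou} for its logarithmic version. The weight $\xi$ takes care of the Neumann condition.

Let $F$ be positive, increasing and convex on the range of $U$, and let $\eta(t)>0$ be locally Lipschitz. Set $J=U_\rho+\eta\xi F(U)$. The operator $\mathcal M=\partial_t-\partial_\rho^2-\frac{N-1}\rho\partial_\rho+\frac{N-1}{\rho^2}$ satisfies $\mathcal M\xi=\lambda_1\xi$ and $\mathcal MU_\rho=p\alpha\vt U^{p-1}U_\rho$. Dropping the term $-\eta\xi F''U_\rho^2$, we find
\begin{multline*}
\mathcal MJ\le(p\alpha\vt U^{p-1}-2\eta\xi'F')J\\
+\eta\xi\Big[\Big(\frac{\eta'}\eta+\lambda_1\Big)F+2\eta\xi'FF'-\alpha\vt\big(pU^{p-1}F-U^pF'\big)\Big].
\end{multline*}
Since $J=0$ at $\rho=0$ and $\rho=R$, the maximum principle gives $J\le0$ provided $\eta(0)$ is small and
\begin{equation}\label{FM}
\Big(\frac{\eta'}\eta+\lambda_1\Big)F+2\|\xi'\|_\infty\eta FF'\le\alpha\vt\big(pU^{p-1}F-U^pF'\big).
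\end{equation}

No lower bound on $\vt$ is known yet, so we use its running minimum $\underline\vt(t)=\min_{[0,t]}\vt$. Let $V=\underline\vt^\alpha U$ and $1<p_1<p$, and take
\[
F=U^{p_1},\qquad\eta=\eps_1e^{-(\lambda_1+1)t}\,\underline\vt^{\alpha(p_1-1)}.
\]
Then \eqref{FM} follows from $2p_1\|\xi'\|_\infty\eps_1V^{p_1-1}\le1+\alpha(p-p_1)V^{p-1}$, which holds for all $V>0$ if $\eps_1$ is small. Hence $V_\rho\le-c\xi V^{p_1}$, and $V^{1-p_1}\ge c\rho^2$. Since $p_1$ can be arbitrarily close to $p$,
\begin{equation}\label{up}
\underline\vt(t)\,U(\rho,t)^{p-1}\le C_\eps\rho^{-2-\eps}\qquad\text{for every }\eps>0 .
\end{equation}

\subsection{The dichotomy}
\begin{proposition}
If $\inf\vt=0$, then alternative $(b)$ holds.
\end{proposition}
\begin{proof}
Choose $t_n\to T$ with $\vt_n:=\vt(t_n)=\underline\vt(t_n)\to0$, and let $\tau_n=T-t_n$.

Let $t>t_n$ and $|x|\ge\sqrt{\tau_n}$. The Neumann kernel centered at $x$, at time $t-t_n\le\tau_n$, gives mass at least $c$ to $B_{|x|}$. As $U$ is supercaloric and nonincreasing in $\rho$, it follows that $U(x,t)\ge cU(x,t_n)$. Therefore
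\begin{equation}\label{half}
\int_{\rho\ge\sqrt{\tau_n}}U(t_n)^r\ge\tfrac12I(t_n)\quad\Longrightarrow\quad\vt\le C\vt_n\ \text{ on }[t_n,T).
\end{equation}

Fix $\eps>0$ with $(2+\eps)\sigma<N$, and put
\[
\rho_n=\tau_n^{1/(2+2\eps)}\ge\sqrt{\tau_n},\qquad Z_n=\vt_n^{-\sigma}\rho_n^{N-(2+\eps)\sigma}.
\]
We claim that $I(t_n)\le CZ_n$. Suppose instead that $Z_n=o(I(t_n))$ along a subsequence. By \eqref{up}, $\int_{B_{\rho_n}}U(t_n)^r\le CZ_n$, so \eqref{half} applies.

Fix $K>1$, and let $t_n'>t_n$ be the first time at which $\vt=\vt_n/K$. On $[t_n,t_n']$, estimate \eqref{up} gives
\[
U\le\bar U(\rho):=(CK\vt_n^{-1}\rho^{-2-\eps})^\alpha .
\]
For $\rho\ge\rho_n$ the potential $\alpha\vt U^{p-1}$ is thus at most $V_n:=C'K\rho_n^{-2-\eps}$, and $V_n\tau_n\to0$. For $\rho_n\le\rho'\le R/2$, the comparison principle in the annulus $\rho'<\rho<R$ gives
\[
U(\rho,t)\le e^{V_n(t-t_n)}\Big[U(\rho',t_n)+\bar U(\rho')\,e^{\frac{t-t_n}{\tau_n}}\frac{\cosh((R-\rho)/\sqrt{\tau_n})}{\cosh((R-\rho')/\sqrt{\tau_n})}\Big].
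\]
Indeed, the bracket is supercaloric and has zero derivative at $\rho=R$. For large $n$ we deduce
\[
U(2\rho',t_n')\le2U(\rho',t_n)+C\bar U(\rho')e^{-\rho'/\rho_n}.
\]
We integrate the $r$-th power of this inequality, and use $U\le\bar U$ on $B_{2\rho_n}$. This gives $I(t_n')\le CI(t_n)+C_KZ_n$, with $C$ independent of $K$. On the other hand $I(t_n')\ge cK^{1/\gamma}I(t_n)$. For large $K$ this is a contradiction as $n\to\infty$, and the claim follows.

The claim says that
\[
\vt_n^{\sigma-1/\gamma}\le C\tau_n^{\frac{N-(2+\eps)\sigma}{2+2\eps}}\to0 .
\]
This forces $\gamma\sigma>1$. Since $\eps$ is arbitrary, it also gives $\vt_n\le\tau_n^{a-o(1)}$, where $a=\frac{N/2-\sigma}{\sigma-1/\gamma}>0$.

For each $n$ there are now two cases. If the hypothesis of \eqref{half} holds, then \eqref{low} gives $\|U(t_n)\|_\infty^{1-p}\le C\tau_n\vt_n$. If it fails, then $\|U(t_n)\|_\infty^r\tau_n^{N/2}\ge c\vt_n^{-1/\gamma}$. Since $\frac N2+\frac a\gamma=(1+a)\sigma$, both cases give
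\[
\|U(t_n)\|_\infty\ge\tau_n^{-\alpha(1+a)+o(1)},\qquad\alpha(1+a)=\frac{\gamma N/2-1}{\gamma r-p+1}.\qedhere
\]
\end{proof}

From now on $\inf\vt>0$. By \eqref{up}, $u$ blows up only at $0$. By Lemma \ref{hold}, $\vt=\mu+O(\tau^\eps)$ for some $\mu,\eps>0$.

Take now $F=U^p/\ln(KU)$, which is increasing and convex on the range of $U$ if $K$ is large, and $\eta=\eps_1e^{-\lambda_1t}$. We have
\[
pU^{p-1}F-U^pF'=\frac{U^{2p-1}}{\ln^2(KU)}\ge\frac{FF'}p,
\]
so \eqref{FM} holds for small $\eps_1$. With \eqref{up}, this gives $v_\rho\ge c\xi/\ln(KU)\ge c\rho/|\ln\rho|$ for small $\rho$. Hence
\begin{equation}\label{vlog}
v\ge c\rho^2/|\ln\rho|\qquad\text{for small }\rho .
\end{equation}
This proves the first part of $(a)$.

\subsection{The profile}
Assume $(N-2)p<N+2$. By Proposition \ref{rig}, it remains to prove \eqref{rough}. We use two Liouville theorems, both valid for these $p$.
\begin{itemize}
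\item The equation $\partial_tw=\Delta w+w^p$ has no positive bounded solution on $\R^N\times\R$ \cite{Qui}.
\item The nonnegative bounded solutions of $\partial_\ell W=\Delta W-\frac12y\cdot\nabla W+\alpha(W^p-W)$ on $\R^N\times\R$ are $0$, $1$ and the time translates of $(1+e^\ell)^{-\alpha}$ \cite{MZ98}.
\end{itemize}

\smallskip
\emph{Step 1: Type I.} Let $Y(t)=U(0,t)^{p-1}$, and suppose that $(T-t)Y(t)$ is unbounded. The doubling lemma \cite[Lemma 5.1]{PQS} gives $t_n\to T$ such that $(T-t_n)Y(t_n)>2n$, and $Y\le2Y(t_n)$ for $|t-t_n|\le n/Y(t_n)$. Along a subsequence, the functions
\[
Y(t_n)^{-\alpha}\,U\big(xY(t_n)^{-1/2},\,t_n+t/Y(t_n)\big)
\]
converge to a bounded entire solution of $\partial_tw=\Delta w+\alpha\mu w^p$ with $w\ge0$ and $w(0,0)=1$. This contradicts the first Liouville theorem. So $v\ge c\tau$. Together with \eqref{vlog}, this is the first inequality in \eqref{rough}.

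\smallskip
\emph{Step 2: convergence in similarity variables.} Let $\ell=-\ln\tau$ and $W(y,\ell)=\Theta^\alpha U$. Then $W$ is bounded, $W(0,\ell)\ge1$ by \eqref{low}, and
\[
\partial_\ell W=\Delta W-\tfrac12y\cdot\nabla W+\alpha\frac{\tau\vt}\Theta(W^p-W),\qquad\frac{\tau\vt}\Theta=1+O(e^{-\eps\ell}).
\]
By the second Liouville theorem, every limit of time translates of $W$ equals $1$. So $W\to1$ locally uniformly.

\smallskip
\emph{Step 3: the rate of convergence.} This step is a variant of the center manifold analysis of \cite{FK,HV}. Let $\psi=(W-1)\chi(x)$, where now $\chi=1$ on $B_{R/2}$. Let $\|\cdot\|_j$ be the norm of $L^j(G(y,1)\,dy)$, and let $\cL=\Delta-\frac12y\cdot\nabla+1$. The function $\psi$ is bounded, $\|\psi\|_2\to0$, and for $\ell$ larger than some $\ell_1>0$,
\[
\partial_\ell\psi=\cL\psi+\tfrac p2\psi^2+O(|\psi|^3)+g,\qquad\|g\|_4\le Ce^{-\eps\ell}.
\]
Here we used that the cutoff errors are bounded and supported in $|y|\ge Re^{\ell/2}/2$. The operator $e^{2\cL}$ maps $L^2$ to $L^4$ by hypercontractivity \cite{Nel}. Since $\partial_\ell|\psi|\le(\cL+C)|\psi|+|g|$, we obtain
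\[
\|\psi(\ell)\|_4\le C\|\psi(\ell-2)\|_2+Ce^{-\eps\ell}.
\]

Put $\delta=\min(\eps,1)/4$ and
\[
E(\ell)=\sup_{\ell'\ge\ell_1}e^{-\delta|\ell-\ell'|}\big(\|\psi(\ell')\|_2+e^{-\delta\ell'}\big).
\]
Then $E\to0$, $E(\ell')\le e^{\delta|\ell-\ell'|}E(\ell)$, $\|\psi\|_4\le CE$ and $\|g\|_4\le CE^3$. In particular $\|\partial_\ell\psi-\cL\psi\|_2\le CE^2$.

On radial functions, $\cL$ has the eigenvalues $1,0,-1,\dots$, and its kernel is spanned by $\phi_2=|y|^2-2N$. Let $b(\ell)\phi_2$ be the projection of $\psi$ on the kernel. We integrate the positive mode from $+\infty$ and the negative modes from $\ell_1$. As $2\delta<1$, this gives $\|\psi-b\phi_2\|_2\le CE^2$. Since $\int\phi_2^3G=8\int\phi_2^2G$, projection on $\phi_2$ then gives
\begin{equation}\label{b}
b'=4pb^2+O(E^3).
\end{equation}

In particular $|b'|\le CE^2$. If $E\le\eps_2$ on $[\ell_2,\infty)$, then for $\ell,\ell'\ge\ell_2$
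\[
\|\psi(\ell')\|_2\le C|b(\ell)|+C\Big|\int_\ell^{\ell'}E^2\Big|+CE(\ell')^2\le C|b(\ell)|+C\eps_2e^{\delta|\ell-\ell'|}E(\ell).
\]
The times $\ell'\le\ell_2$ contribute $O(e^{-\delta\ell})$ to $E(\ell)$. Fixing $\eps_2$ small, we conclude that $E\le C(|b|+e^{-\delta\ell})$.

By \eqref{b}, the function $\tilde b=b-e^{-\delta\ell}$ satisfies, for large $\ell$,
\[
\tilde b'\ge2pb^2+\tfrac\delta2e^{-\delta\ell}>\tilde b^2 .
\]
As $\tilde b\to0$, it is negative, and $|\tilde b|\le C/\ell$. Thus $E\le C/\ell$. Since $W-1$ solves a linear equation with bounded potential, local estimates give
\begin{equation}\label{psi}
\|\psi(\ell)\|_2+|W(0,\ell)-1|\le C/\ell .
\end{equation}

\smallskip
\emph{Step 4: the bound on $z$.} We have $z=\Theta(W^{1-p}-1)$. By monotonicity and \eqref{psi},
\[
z(x,\tau)\ge z(0,\tau)\ge-C\tau/\ell\ge-Cd^2/\Lambda .
\]

For the upper bound, let $d$ be small and $\tau'=2d^2$. By Step 2, $U(\cdot,\tau')\ge c(\tau')^{-\alpha}$ on $B_{\sqrt{\tau'}}$. Since $U$ is supercaloric, $U(X)\ge cd^{-2\alpha}$. Thus $v\le Cd^2$. This holds for all $X$, because $v$ is bounded. Treating the cases $W\ge\frac12$ and $W<\frac12$ separately, we get
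\[
|z|\le C(\Theta+v)|W-1|\le Cd^2|W-1| .
\]
By \eqref{z}, $z$ is subcaloric, and it is bounded. Comparison in $B_{R/2}$ between the times $\tau'$ and $\tau$ gives
\begin{align*}
z(X)&\le\int_{B_{R/2}}G(x-x',\tau'-\tau)|z(x',\tau')|\,dx'+Ce^{-c/d}\\
&\le Cd^2\int(1+|y|^2)e^{|y|/2}|\psi(y,-\ln\tau')|\,G(y,1)\,dy+Ce^{-c/d}.
\end{align*}
The exponential term is the contribution of the lateral boundary. By the Cauchy--Schwarz inequality and \eqref{psi}, $z\le Cd^2/\Lambda$. This proves \eqref{rough}, and with it Theorem \ref{T2}. \qed

\section{Proof of Theorem \ref{T3}}

\subsection{Construction}
Assume \eqref{kappa}, and let $a=\kappa_+/(1-\kappa_+)$. Then $1+a<\frac m2$. Choose $\eps>0$ with $1+a<\frac m2-2m\eps$, so that $\eps<\frac14$, and let $\lambda=m+\eps$. Put $\eta_0=\tau^a$ if $\kappa\ne0$, and $\eta_0=|\ln\tau|^{-\gamma}$ if $\kappa=0$.

We use Section \ref{scheme} with
\[
\bar f=T^{\eps/4}d^{\lambda-2}\omega^{1/4},\qquad\eta_\pm=K^{\pm1}\eta_0,
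\]
taking first $K$ large and then $T$ small. The polynomial $\hat P=\sum_j(-\tau)^j\Delta^jP/j!$ is caloric, and $|\hat P-P|\le C\tau d^{m-2}$. Let $z_0=\chi\hat P+1-\chi$. For $(f,\eta)\in\cK$ put
\[
\Theta=\int_0^\tau\eta,\qquad z=z_0+Sf,\qquad v=\Theta+z,\qquad\Phi=-\cH z_0-\cE f-k\frac{|\nabla z|^2}v .
\]

For small $T$ we have $\Theta\ge\tau^{m/2-2m\eps}$. Hence $d^m\le C(\Theta+|x|^m)$ and $\tau d^{m-2}\le C\tau^{4\eps}(\Theta+|x|^m)$. Lemma \ref{pot}$(i)$ gives $|\nabla z|\le Cd^{m-1}$ and
\begin{equation}\label{vflat}
v=\Theta+\chi P+1-\chi+O\big((\tau^{4\eps}+T^{\eps/4}d^\eps)(\Theta+|x|^m)\big).
\end{equation}
In particular $v\asymp\Theta+|x|^m$, with constants independent of $K$ and $T$. Therefore
\[
\frac{|\nabla z|^2}v\le\frac{Cd^{2m-2}}{\Theta+d^m}\le Cd^{m-2}\Big(\frac{d^m}\Theta\Big)^{\frac1{2m}}\le Cd^{m-2}\omega^{1/4}\tau^\eps\le CT^{\eps/2}d^{\lambda-2}\omega^{1/4}.
\]
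The function $\cH z_0+\cE f$ is bounded and vanishes on $B_{\rho_*}$, so its modulus is at most $CT^{1/4}d^{\lambda-2}\omega^{1/4}$. Thus $|\Phi|\le\bar f$ for small $T$.

Next, the integral $\int_\Omega(\Theta+|x|^m)^{-\sigma}$ is comparable to $1$, $|\ln\Theta|$ or $\Theta^{N/m-\sigma}$, according as $\kappa$ is negative, zero or positive. Since $(1+a)\kappa_+=a$, we get for small $T$
\[
C^{-1}K^{-\kappa_+}\eta_0\le\vt[v]\le CK^{\kappa_+}\eta_0,
\]
with $C$ independent of $K$. As $\kappa_+<1$, we can choose $K$ with $CK^{\kappa_+}\le K$.

The map $(f,\eta)\mapsto(\Phi,\vt[v])$ therefore sends $\cK$ to itself, and it has a fixed point by Section \ref{scheme}. In the radial case we restrict to radial $f$. By \eqref{S} and parabolic regularity, $u=e^\tau v^{-\alpha}$ is a classical solution of (NL). By \eqref{vflat} it blows up only at $0$, satisfies \eqref{flat}, and has $\|u(t)\|_\infty^{1-p}\sim\Theta$.

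It remains to compute $\Theta$. If $\kappa<0$, Lemma \ref{hold} gives $\theta\to\theta^*>0$. If $\kappa=0$, then \eqref{vflat} and polar coordinates give $\int_\Omega v^{-\sigma}\sim J_0|\ln\Theta|\sim J_0|\ln\tau|$. If $\kappa>0$, rescaling $x$ by $\Theta^{1/m}$ and dominated convergence give $\int_\Omega v^{-\sigma}\sim J_1\Theta^{N/m-\sigma}$. Integrating
\[
\Theta'\sim(p-1)\Big(\avint_\Omega v^{-\sigma}\Big)^{-\gamma},\qquad\Theta(0)=0,
\]
we obtain \eqref{rates} in each case.

\subsection{Necessity}
Suppose that $\kappa\ge1-\frac2m$, and that $u$ blows up only at $0$ and satisfies \eqref{flat}. Let $\varphi(t)=u(0,t)^{1-p}$. Then $\|u(t)\|_\infty\sim\varphi^{-\alpha}\to\infty$. Also $\int_\Omega u^r\ge c\varphi^{N/m-\sigma}$, so $\theta\le C\varphi^\kappa$.

Take $t_n\to T$, and set $\rho_n=\varphi(t_n)^{1/m}$ and $u_n(x,t)=\rho_n^{m\alpha}u(\rho_nx,t_n+\rho_n^2t)$. Then
\[
\partial_tu_n=\Delta u_n-\rho_n^2u_n+\theta_nu_n^p,\qquad0<\theta_n(t)\le C\rho_n^{2-m+m\kappa}\,u_n(0,t)^{-(p-1)\kappa}.
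\]
Moreover $u_n(\cdot,0)\to(1+P)^{-\alpha}$ locally uniformly, and $\|u_n(\cdot,0)\|_\infty\to1$. The lower bound for the heat kernel gives $u_n(0,t)\ge c$ for $t\le1$, as long as $u_n$ exists. Since $2-m+m\kappa\ge0$, it follows that $\theta_n\le C$ at these times. By comparison with an ODE, $u_n$ exists and is at most $2$ on an interval $[0,t_*]$ independent of $n$.

Along a subsequence, $\theta_n$ converges weakly-$*$ to some $\theta_\infty$, and $u_n$ converges locally uniformly to a positive strong solution $w$ of $\partial_tw=\Delta w+\theta_\infty(t)w^p$ on $\R^N\times(0,t_*)$. By \eqref{flat}, $w^{1-p}=\varphi_\infty(t)+P(x)$ with $\varphi_\infty>0$. As in \eqref{v}, for a.e.\ $t$,
\[
\Delta P-k\frac{|\nabla P|^2}{\varphi_\infty+P}=\varphi_\infty'+(p-1)\theta_\infty .
\]
The right side does not depend on $x$. The left side is $\Delta P+O(|x|^{2m-2})$ near $0$, and $\Delta P$ is homogeneous of degree $m-2>0$. So $\Delta P=0$. This is impossible, since $P$ has a strict minimum at $0$. Theorem \ref{T3} is proved. \qed

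\section{Appendix: proof of Lemma \ref{pot}}

In both cases $|f|\le g(d)\omega^\beta$, where $g$ is nondecreasing and $g(2d)\le Cg(d)$. In $(i)$, $g=d^{\lambda-2}$ and $\beta=\frac14$, and we set $n=m$. In $(ii)$, $g=L^{-1-\beta}$, and we set $n=2$. In this second case
\begin{equation}\label{slow}
g(\rho)\le g(d)\big(1+2\ln(\rho/d)\big)^2\qquad\text{for }\rho\ge d .
\end{equation}

The kernel $G$ is smooth on $\R^{N+1}\setminus\{0\}$ and parabolically homogeneous of degree $-N$. Let $\mathcal R=G(X'-X)-\sum_{j\le n}G_j$. Scaling and Taylor's formula give
\begin{gather*}
|G_j|+d|\nabla_xG_j|\le Cd^j(d')^{-N-j},\\
|\mathcal R|+d|\nabla_x\mathcal R|\le Cd^{n+1}(d')^{-N-n-1}\quad\text{for }d'\ge2d .
\end{gather*}
We also have $\int_{d'\le\rho}(\omega')^\beta dX'\le C\rho^{N+2}$. Summing over dyadic shells, we get
\begin{align}
\int_{d'\le2d}\big(|G_j|+d|\nabla_xG_j|\big)|f|&\le Cd^j\int_0^{4d}\rho^{1-j}g(\rho)\,d\rho\le Cd^2g(d),\label{near}\\
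\int_{d'>2d}\big(|\mathcal R|+d|\nabla_x\mathcal R|\big)|f|&\le Cd^{n+1}\int_d^\infty\rho^{-n}g(\rho)\,d\rho\le Cd^2g(d).\notag
\end{align}
Here \eqref{near} holds for $j\le m$ in case $(i)$, and for $j\le1$ in case $(ii)$. Since $f$ has bounded support, \eqref{near} also shows that $\Pi f$ is well defined, and it gives the stated bound on its coefficients.

For the kernel itself we integrate first in $x'$:
\begin{align*}
\int_{d'\le2d}G(X'-X)|f|&\le Cg(d)d^{2\beta}\int_0^{4d^2}(\tau')^{-\beta}d\tau'\le Cd^2g(d),\\
\int_{d'\le2d}|\nabla G(X'-X)||f|&\le Cg(d)d^{2\beta}\int_\tau^{4d^2}\frac{(\tau')^{-\beta}}{\sqrt{\tau'-\tau}}\,d\tau'\le Cd\,g(d)\,\omega^{(\beta-\frac12)_+}.
\end{align*}
We write $w$ and $\nabla w$ as integrals and then split these at $d'=2d$. The four estimates above prove $(i)$. In case $(ii)$ they prove \eqref{w} with $B(L)$ replaced by $\tilde B=\frac12\int_{d'>2d}D^2G\,f$.

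Now $B(L)=\frac12\int_{\tau'>d^2}D^2G\,f$. The two domains of integration differ only inside $\{d'>d,\ \tau'\le4d^2\}$. The part of this set where $\rho<d'\le2\rho$ contributes at most
\[
C\rho^{-N-2}g(\rho)\,\rho^{N+2\beta}\int_0^{4d^2}(\tau')^{-\beta}d\tau'\le Cg(\rho)(d/\rho)^{2-2\beta}.
\]
Summing over $\rho=2^jd$, $j\ge0$, and using \eqref{slow}, we get $|B(L)-\tilde B|\le Cg(d)$. This proves \eqref{w}.

Finally, the identity in \eqref{B} follows by differentiating the definition of $B$. The bound in \eqref{B} follows from $|f|\le\ell^{-1-\beta}\omega^3$, which holds by \eqref{elem}. \qed

\begin{thebibliography}{DGKZ21}

\bibitem[BK94]{BK} J. Bricmont and A. Kupiainen, \emph{Universality in blow-up for nonlinear heat equations}, Nonlinearity \textbf{7} (1994), 539--575.

\bibitem[CS24]{CS} L. D. Chabi and Ph. Souplet, \emph{Refined behavior and structural universality of the blow-up profile for the semilinear heat equation with non scale invariant nonlinearity}, arXiv:2404.11863.

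\bibitem[DGKZ21]{DGKZ} G. K. Duong, T. E. Ghoul, N. I. Kavallaris and H. Zaag, \emph{Blowup solutions for the shadow limit model of a singular Gierer--Meinhardt system with critical parameters}, arXiv:2106.07481.

\bibitem[DKZ20]{DKZ} G. K. Duong, N. I. Kavallaris and H. Zaag, \emph{Diffusion-induced blowup solutions for the shadow limit model of a singular Gierer--Meinhardt system}, arXiv:2010.09867.

\bibitem[DNZ22]{DNZ} G. K. Duong, N. Nouaili and H. Zaag, \emph{Modulation theory for the flat blowup solutions of nonlinear heat equation}, arXiv:2206.04378.

\bibitem[FK92]{FK} S. Filippas and R. V. Kohn, \emph{Refined asymptotics for the blowup of $u_t-\Delta u=u^p$}, Comm. Pure Appl. Math. \textbf{45} (1992), 821--869.

\bibitem[FM85]{FM} A. Friedman and B. McLeod, \emph{Blow-up of positive solutions of semilinear heat equations}, Indiana Univ. Math. J. \textbf{34} (1985), 425--447.

\bibitem[GM72]{GM} A. Gierer and H. Meinhardt, \emph{A theory of biological pattern formation}, Kybernetik \textbf{12} (1972), 30--39.

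\bibitem[Han98]{Han} Q. Han, \emph{On the Schauder estimates of solutions to parabolic equations}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{27} (1998), 1--26.

\bibitem[HV93]{HV} M. A. Herrero and J. J. L. Vel\'azquez, \emph{Blow-up behaviour of one-dimensional semilinear parabolic equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{10} (1993), 131--189.

\bibitem[KS17]{KS} N. I. Kavallaris and T. Suzuki, \emph{On the dynamics of a non-local parabolic equation arising from the Gierer--Meinhardt system}, Nonlinearity \textbf{30} (2017), 1734--1761.

\bibitem[LSU68]{LSU} O. A. Lady\v zenskaja, V. A. Solonnikov and N. N. Ural'ceva, \emph{Linear and quasi-linear equations of parabolic type}, Amer. Math. Soc., 1968.

\bibitem[LN09]{LN} F. Li and W.-M. Ni, \emph{On the global existence and finite time blow-up of shadow systems}, J. Differential Equations \textbf{247} (2009), 1762--1776.

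\bibitem[LPS17]{LPS} F. Li, R. Peng and X. Song, \emph{Global existence and finite time blow-up of solutions of a Gierer--Meinhardt system}, J. Differential Equations \textbf{262} (2017), 559--589.

\bibitem[LY14]{LY} F. Li and N. K. Yip, \emph{Finite time blow-up of parabolic systems with nonlocal terms}, Indiana Univ. Math. J. \textbf{63} (2014), 783--829.

\bibitem[MZ97]{MZ97} F. Merle and H. Zaag, \emph{Stability of the blow-up profile for equations of the type $u_t=\Delta u+|u|^{p-1}u$}, Duke Math. J. \textbf{86} (1997), 143--195.

\bibitem[MZ98]{MZ98} F. Merle and H. Zaag, \emph{Optimal estimates for blowup rate and behavior for nonlinear heat equations}, Comm. Pure Appl. Math. \textbf{51} (1998), 139--196.

\bibitem[MZ22]{MZ22} F. Merle and H. Zaag, \emph{On degenerate blow-up profiles for the subcritical semilinear heat equation}, arXiv:2205.06795.

\bibitem[Nel73]{Nel} E. Nelson, \emph{The free Markoff field}, J. Funct. Anal. \textbf{12} (1973), 211--227.

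\bibitem[PQS07]{PQS} P. Pol\'a\v cik, P. Quittner and Ph. Souplet, \emph{Singularity and decay estimates in superlinear problems via Liouville-type theorems, I}, Duke Math. J. \textbf{139} (2007), 555--579.

\bibitem[Qui21]{Qui} P. Quittner, \emph{Optimal Liouville theorems for superlinear parabolic problems}, Duke Math. J. \textbf{170} (2021), 1113--1136.

\bibitem[Sou19]{Sou} Ph. Souplet, \emph{A simplified approach to the refined blowup behavior for the nonlinear heat equation}, SIAM J. Math. Anal. \textbf{51} (2019), 991--1013.

\bibitem[Tur52]{Tur} A. M. Turing, \emph{The chemical basis of morphogenesis}, Phil. Trans. R. Soc. B \textbf{237} (1952), 37--72.

\end{thebibliography}

\end{document}
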